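\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[ruled]{algorithm2e}
\SetAlFnt{\small}

\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\Bin}{\mathsf{Bin}}
\DeclareMathOperator{\spa}{\mathrm{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Beyond $1/e$ with Interactive Ordinal Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soto and Valdevenito introduced secretary problems in which the algorithm may ask ordinal questions about the unseen elements. They solved all of their single-choice variants except one: a random sample, an arrival order fixed before the sample is drawn, and one query. Its value was known to lie between $1/e=0.36787\ldots$ and $0.4228$, and they conjectured that it equals $1/e$. We disprove the conjecture and show that the value lies between $0.3682$ and $0.3742$. The upper bound holds for all algorithms in the model, whenever they ask their query. We do not determine the exact value.

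We also pass $1/e$ in two matroid models. In random order, one complete query gives a $0.4132$ probability-competitive algorithm for every matroid, whereas $1/e$ is optimal without queries. Against an offline adversary, unlimited complete queries give $2/(3\sqrt3)\approx0.3849$. Finally, the ratio $1/2$ that complete queries achieve in random order cannot be reached with any number of simple queries.
\end{abstract}

\section{Introduction}

In the Single-Choice Secretary Problem, $n$ weighted candidates appear in random order, and an algorithm must decide on each one as it appears. It wins if it selects the heaviest. The best success probability that can be guaranteed for all $n$ is $1/e$~\cite{Lindley,Dynkin}. In the Matroid Secretary Problem~\cite{BIKK}, the algorithm selects an independent set of a matroid. It is \emph{$\alpha$-probability-competitive} if each element of the maximum-weight base is selected with probability at least $\alpha$~\cite{STV}.

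The matroid problem was settled recently. Singla~\cite{Singla} obtained the ratio $1/4$ for all matroids. B\'erczi et al.~\cite{BDLSV} and Abdi et al.~\cite{ABHM} obtained $1/e$ for linear matroids, and Huang~\cite{Huang} obtained $1/e$ for all matroids; see also the merged paper~\cite{Merged}. In random order, a query on a general matroid is therefore useful only if it gives more than $1/e$.

Another line of work replaces random order by a random sample followed by adversarial arrivals~\cite{AKW,KNR,CCFOT}. Here it matters whether the adversary is \emph{online}, choosing the order after seeing the sample, or \emph{offline}, choosing it before.

\paragraph{Query model.}
Soto and Valdevenito~\cite{SV} let the algorithm consult an oracle between arrivals. In the single-choice problem, the oracle reports how many unseen elements are heavier than everything seen so far. With one query, the optimal value is $0.4477\ldots$ in random order (RO), and it is $1/e$ with a sample and an online adversary. With a sample and an offline adversary (SBOffAO), unlimited queries give exactly $(20\sqrt{10}-29)/81\approx 0.4228$.

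The case of one query against an offline adversary, SBOffAO1, is left open in~\cite{SV}, where its value is conjectured to be $1/e$. Two restricted upper bounds are proved there. The value is $1/e$ if arrivals lighter than the best sampled element are hidden from the algorithm, and it is below $0.3787$ if the query must be asked immediately after the sample.

\subsection{Our results}

Our main result refutes the conjecture and removes both restrictions from the upper bound.

\begin{theorem}\label{thm:main}
The optimal success probability in SBOffAO1 satisfies
\[
\frac1e<0.3682<\alpha_{\mathrm{SBOffAO}1}<0.3742 .
\]
\end{theorem}

Thus, with one query, the offline adversary is strictly weaker than the online one. It is observed in~\cite{SV} that light arrivals leak information about the order under one particular hard distribution. We show that no adversary can avoid such a leak. The gain over $1/e$ is small, and the upper bound shows that it has to be.

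We then turn to matroids, where the oracle answers either \emph{simple queries} (SQ) or \emph{complete queries} (CQ). Table~\ref{tab:results} lists all the results.

\begin{table}[h!]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Model & Previous bound & This paper\\ \hline
Single choice, SBOffAO, 1 query & $\ge 1/e$ \cite{SV} & $>0.3682$ (Theorem~\ref{thm:lower})\\
 & $\le 0.4228$ \cite{SV} & $<0.3742$ (Theorem~\ref{thm:upper})\\ \hline
Matroid, RO, 1CQ & $\ge 1/e$ \cite{SV,Huang} & $\ge0.4132$ (Theorem~\ref{thm:ro})\\ \hline
Matroid, SBOffAO, $\infty$CQ & $\ge 1/e$ \cite{SV} & $\ge 2/(3\sqrt3)$ (Theorem~\ref{thm:off})\\ \hline
Matroid, RO, $\infty$SQ & $\le 1/2$ \cite{SV} & $\le 119/240$ (Theorem~\ref{thm:simple})\\ \hline
\end{tabular}
\caption{Previous and new bounds. The matroid ratios are probability-competitive.}
\label{tab:results}
\end{table}

We do not prove any of these bounds tight. In particular, the exact value of SBOffAO1 remains open. So does the question of whether the two matroid algorithms can be improved to the single-choice values $0.4477\ldots$ and $(20\sqrt{10}-29)/81$.

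\section{Single-choice secretary problems with one query}

We use the model of~\cite{SV}. The ground set is $E=\{x^1,\dots,x^n\}$, indexed by decreasing weight. Algorithms know $n$ and are \emph{ordinal}: they can only compare revealed weights, and names of elements carry no information. Throughout the paper, $q:=1-p$.

\subsection{Model: Sample-Based Offline Adversarial Order}

The adversary fixes an order $\psi$ of $E$, unknown to the algorithm. The algorithm picks a size $s$, possibly at random, and observes a uniformly random set $S$ of $s$ elements, none of which it may select. The elements of $E\setminus S$ then arrive in the order induced by $\psi$. Once, after the sample or after a rejection, the algorithm may ask for the number of unseen elements that are heavier than all seen elements. The value $\alpha_{\mathrm{SBOffAO}1}$ is the supremum of the success probabilities that can be guaranteed for all $n$ and all $\psi$.

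An arriving element is a \emph{record} if it is heavier than everything seen before it, including the sample. For $j\ge2$, let $b_j=1$ if $x^j$ precedes all of $x^1,\dots,x^{j-1}$ in $\psi$, and let $b_j=0$ otherwise. Suppose that exactly $k\ge1$ elements are heavier than all of $S$. Then the records are the elements $x^j$ with $2\le j\le k$ and $b_j=1$, followed by $x^1$. To win, the algorithm must skip exactly
\[
t_k:=b_2+\dots+b_k
\]
records and select the next one.

\subsection{Lower bound}

Guessing $t_k$ uniformly gives $1/e$. To hold an algorithm to this value, the adversary has to make each $t_k$ uniform on $\{0,\dots,k-1\}$. This forces long runs of equal bits $b_j$, and such runs can be detected from the arrivals just below the best sampled element. Algorithm~\ref{alg:listen} does so, with the following parameters.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
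\hline
$k$ & $1,2,3$ & $4$ & $5$ & $6$ & $7$ & $\ge8$\\ \hline
$\mu_k$ & $1/k$ & $81/352$ & $81/440$ & $71/336$ & $4/21$ & $1/(k-1)$\\
$a_k$ & $0$ & $7/88$ & $7/88$ & $-1/14$ & $-1/7$ & $-1/(k-1)$\\
$d_k$ & $0$ & $0$ & $0$ & $11/56$ & $4/21$ & $0$\\
$\gamma_k$ & $0$ & $1/8$ & $1/8$ & $0$ & $0$ & $0$\\ \hline
\end{tabular}
\end{center}

\begin{algorithm}[H]
\DontPrintSemicolon
$p\gets4/11$; reject a sample $S$ of size $\Bin(n,p)$\;
query the oracle and call the response $r$\;
\lIf{$S=\emptyset$}{add to $r$ a random integer, equal to $i\ge0$ with probability $pq^i$}
\lIf{$r=0$}{stop}
reject all arrivals that precede the first record\;
$L\gets1$ if one of them is lighter than exactly one element of $S$, and $L\gets0$ otherwise\;
draw $t\in\{0,\dots,r-1\}$, where $t=0$ has probability $\mu_r+a_r-L\gamma_r$, $t=r-1$ has probability $\mu_r-d_r+L\gamma_r$, and every other value has probability $\mu_r$\;
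\Return record number $t+1$, if it exists\;
\caption{Sample and Listen Algorithm}\label{alg:listen}
\end{algorithm}

In every column, $k\mu_k+a_k-d_k=1$ and the listed probabilities are nonnegative, so the algorithm is well defined.

\begin{theorem}\label{thm:lower}
For every $n$ and every order $\psi$, Algorithm~\ref{alg:listen} wins with probability more than $0.3682$.
\end{theorem}

\begin{proof}
Extend the instance by dummy elements $x^{n+1},x^{n+2},\dots$ that are lighter than all real elements and come after them in $\psi$. They have $b_j=0$. Sample every element independently with probability $p$. The variable $r$ of the algorithm is distributed as the number of elements above the best sampled element of the extended instance, and the dummies affect neither $L$ nor the records. Hence we may work in the extended instance, where $r=k$ has probability $w_k:=pq^k$.

\textbf{The signal.} Let $\pi_k:=\PP[L=1\mid r=k]$. Let $j$ be the least index $j\ge k+2$ such that $x^j$ precedes all of $x^1,\dots,x^k$. Given $r=k$, we have $L=1$ exactly when $x^{k+2},\dots,x^j$ are all unsampled. So $\pi_k=q^{j-k-1}$, and $\pi_k=0$ if there is no such $j$. It follows that
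\begin{equation}\label{eq:signal}
\pi_k\le q,\qquad
\pi_k=q\ \text{ if }b_{k+2}=1,\qquad
\pi_k\le q^{m-k}\ \text{ if }b_{k+1}=\dots=b_m=0 .
\end{equation}
For the last bound, note that under its hypothesis the earliest of $x^1,\dots,x^m$ is one of $x^1,\dots,x^k$, so $j>m$.

\textbf{The corrections are nonnegative.} Since $q/8=7/88$, $p/(8q)=1/14$ and $1/(8q)=11/56$, the parameters satisfy, with $\gamma_0:=0$,
\begin{equation}\label{eq:param}
a_k\ge q\gamma_k-\frac pq\sum_{i\le k-2}\gamma_i,
\qquad d_k\le\frac{\gamma_{k-2}}q\qquad(k\ge2).
\end{equation}
Let $m\in\{2,3,\dots,\infty\}$ be maximal with $b_2=\dots=b_m$. For $k>m$ we have $0<t_k<k-1$, so the algorithm wins with probability $\mu_k$ given $r=k$. For $2\le k\le m$, the value $t_k$ is $k-1$ if $b_2=1$ and $0$ if $b_2=0$. Write the success probability as $\sum_kw_k\mu_k+R$.

If $b_2=1$, then $\pi_i=q$ for $i\le m-2$. By~\eqref{eq:param},
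\[
R=\sum_{k=2}^mw_k(\gamma_k\pi_k-d_k)\ge\sum_{i\le m-2}\gamma_i\Bigl(qw_i-\frac{w_{i+2}}q\Bigr)=0 .
\]
If $b_2=0$, then~\eqref{eq:param} gives
\[
R=\sum_{k=2}^mw_k(a_k-\gamma_k\pi_k)\ge\sum_{i\le m}\gamma_i\Bigl(w_i(q-\pi_i)-\frac pq\sum_{k=i+2}^mw_k\Bigr).
\]
For $i\ge m-1$ the inner sum is empty and $\pi_i\le q$. For $i\le m-2$ we have $\frac pq\sum_{k=i+2}^mw_k=w_i(q-q^{m-i})$, and $\pi_i\le q^{m-i}$ by~\eqref{eq:signal}. Thus $R\ge0$ in both cases.

\textbf{The value.} With $q=7/11$,
\[
\sum_{k=1}^7\mu_kq^k=1.003774\ldots,\qquad
\sum_{k\ge8}\frac{q^k}{k-1}=q\Bigl(\ln\frac{11}4-\sum_{j=1}^6\frac{q^j}j\Bigr)=0.008858\ldots
\]
Multiplying their sum by $p=4/11$ gives $\sum_kw_k\mu_k=0.36822\ldots$
\end{proof}

\subsection{Upper bound}

\begin{theorem}\label{thm:upper}
$\alpha_{\mathrm{SBOffAO}1}\le0.37413$.
\end{theorem}

We define a random bit sequence. The \emph{type} $b_2b_3b_4$ has the distribution used in~\cite[Theorem~2.8]{SV}:
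\[
\begin{array}{c|cccccc}
b_2b_3b_4&000&001&011&100&110&111\\ \hline
12\cdot\text{probability}&3&1&2&2&1&3
\end{array}
\]
Under it, $t_2$, $t_3$ and $t_4$ are uniform on their ranges, and $b_2$ is independent of $b_4$. We add an independent fair bit $\xi$ and set
\[
b_5=b_6=b_7=b_8=\xi,\qquad b_j=1\quad(j\ge9).
\]
The block of four equal bits makes $t_8=t_4+4\xi$ uniform on eight values. The final run of ones keeps the algorithm from timing a late query. A run of random length plays a similar role in the no-query bound of~\cite{SV}.

We first pass to a game without a horizon.

\begin{definition}[Record game]
Fix $p\in(0,1]$ and draw the bits as above. Mark each positive integer independently with probability $p$, and let $r+1$ be the least marked integer. The player loses if $r=0$. Form an infinite word $h$ by scanning $j=r+2,r+3,\dots$ and writing $\mathsf S$ if $j$ is marked, $\mathsf V$ if $j$ is unmarked and $b_j=1$, and nothing otherwise.

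The player is shown $h$. Then the records $x^j$ with $2\le j\le r$ and $b_j=1$ arrive by decreasing index, followed by $x^1$. Their indices are hidden, and the player wins by stopping at $x^1$. One query is allowed. Its response is $r$ before the first record, and $j-1$ if the last rejected record is $x^j$.
\end{definition}

\begin{lemma}\label{lem:reduction}
If for every $p$ the record game cannot be won with probability more than $v$, then $\alpha_{\mathrm{SBOffAO}1}\le v$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. The adversary draws the bits and an independent integer $N\ge0$ with $\PP[N\ge j]=(1-\varepsilon)^j$. It presents the elements $x^j$ with $2\le j\le N$ and $b_j=1$ by increasing weight, then $x^1$, and then the rest. If $N>n^{1/3}$, which has probability $o(1)$, it uses any order.

By Yao's principle, it suffices to consider a deterministic algorithm with a fixed sample size $s$. Put $p_0=s/n$. Given $N\le n^{1/3}$, the indicators of $x^1,\dots,x^N$ being sampled are within total variation distance $N^2/n=o(1)$ of independent coins of bias $p_0$. We may therefore generate $N$ and these indicators as follows. Each positive integer is independently \emph{terminal} with probability $\varepsilon$, \emph{sampled} with probability $(1-\varepsilon)p_0$, and neither otherwise. The least terminal integer is $N+1$.

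Call an integer marked if it is terminal or sampled. This gives the record game with $p=\varepsilon+(1-\varepsilon)p_0$, and its player can simulate the algorithm. The player declares $r+1$, and each letter $\mathsf S$ of $h$, to be terminal independently with probability $\varepsilon/p$. The letters $\mathsf V$ before the first terminal mark, read backwards, are the arrivals that precede the first record. Their positions in $h$ determine their comparisons with the sample. When $N\ge1$, the records are the same in both games.

The query responses also agree, except when $r+1$ is terminal and the query precedes the first record. In that case the player learns $r=N$. The true response is $N$ plus a variable whose conditional law depends only on $n$, $s$ and $N$, so the player can generate it. As $\PP[N=0]=\varepsilon$, the algorithm wins with probability at most $v+\varepsilon+o(1)$. Let $n\to\infty$ and then $\varepsilon\to0$.
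\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We bound the value of the record game. Given $h$, a deterministic player rejects some number $m\ge0$ of records, queries, and then chooses a later record. A player who stops without having queried may be taken to query just before that record arrives.

Let $P_0$ be the law of a word whose letters are independent and equal to $\mathsf S$ with probability $p$. For a given value of $\xi$, let $f_k^\xi(h)$ be the density of the measure $\PP[r=k,\ h\in\cdot\mid\xi]$ with respect to $P_0$. We bound the density of winning for each $h$ and each $m$.

\textbf{Early queries ($m=0$).} Given $r=k$, the word $h$ depends only on the bits and marks with index at least $k+2$. Hence, given $r=k$ and $h$, the variable $t_k$ is uniform for $k\le4$, and it is uniform on eight values for $k\ge8$. For $5\le k\le7$ it is uniform on four values once $\xi$ is also given. So the density of winning is at most
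\[
B(h):=\frac12\sum_{\xi}\sum_{k\ge1}\beta_kf^\xi_k(h),\qquad
(\beta_1,\beta_2,\dots)=\Bigl(1,\tfrac12,\tfrac13,\tfrac14,\tfrac14,\tfrac14,\tfrac14,\tfrac18,\tfrac18,\dots\Bigr).
\]
Its integral is
\begin{equation}\label{eq:F}
F:=\sum_{k\ge1}\beta_kpq^k
=p\Bigl(q+\frac{q^2}2+\frac{q^3}3\Bigr)+\frac{q^4}4-\frac{q^8}8
=q-\frac{q^2}2-\frac{q^3}6-\frac{q^4}{12}-\frac{q^8}8 .
\end{equation}

\textbf{Late queries ($m\ge1$).} We first show that, given $r=k\ge2$, $\xi$ and $h$, the player wins with probability at most $1/2$. For $k=2$, winning requires $b_2=1$. For $k\ge3$, the type is independent of $\xi$ and $h$. List the indices at most $4$ of the records in order of arrival; the earlier records do not depend on the type. Two lists $(\sigma,1)$ and $(\sigma,j,\dots)$ with $j\ne1$ cannot both be won, since the player has the same view when the record after $\sigma$ arrives.
\begin{itemize}
\item For $k=3$, the lists $(1)$, $(2,1)$, $(3,1)$, $(3,2,1)$ have weights $4,2,2,4$ out of $12$. The first conflicts with all others, and the last two conflict.
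\item For $k\ge4$, the lists $(1)$, $(2,1)$, $(3,2,1)$, $(4,1)$, $(4,3,1)$, $(4,3,2,1)$ have weights $3,2,1,1,2,3$. The first conflicts with all others, and the last three conflict pairwise.
\end{itemize}
In both cases the lists that are won have total weight at most $6$.

Three ranges of $k$ allow better bounds. If $k\le m$, the player rejects $x^1$. If $\xi=1$ and $k\ge m+4$, the query is asked at the record $x^{k-m+1}$. Its response is then independent of the type, so the player wins with probability at most $1/4$. If $k\ge m+8$, both the response and $h$ are independent of the type and of $\xi$. Then $f^0_k=f^1_k$, and the player wins with probability at most $1/8$. Define $e_i^\xi=0$ for $i\le1$, $e_i^\xi=1/8$ for $i\ge9$, and
\[
(e^1_2,\dots,e^1_8)=\bigl(\tfrac12,\tfrac12,\tfrac12,\tfrac14,\tfrac14,\tfrac14,\tfrac14\bigr),\qquad
e^0_2=\dots=e^0_8=\tfrac12 .
\]
The density of winning is at most $B(h)+X(h)$, where
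\[
X(h):=\frac12\sum_\xi\sum_{k\ge1}\bigl(e^\xi_{k-m+1}-\beta_k\bigr)f_k^\xi(h).
\]

\textbf{Bounding $X$.} Write $f_k^\xi=u_k^\xi+v_k^\xi$, where $u_k^\xi$ comes from the event that every $j\ge k+2$ with $b_j=0$ is unmarked. On that event $h$ has law $P_0$, so $u_k^\xi$ is a constant, and $v_k^\xi\ge0$. With $\kappa:=(5+2q+5q^2)/12$,
\[
\begin{array}{c|cccc}
 &k=1&k=2&3\le k\le7&k\ge8\\ \hline
u^1_k&\kappa pq&pq^2(1+q)/2&pq^k&pq^k\\
u^0_k&\kappa pq^5&pq^6(1+q)/2&pq^7&pq^k
\end{array}
\]
For $k\ge3$ we have $v_k^\xi=0$ unless $\xi=0$ and $k\le6$.

Let $\ell$ be the number of leading letters $\mathsf S$ in $h$. A word consisting of $j$ forced letters $\mathsf S$ followed by a $P_0$-word has density $p^{-j}\mathbf 1[\ell\ge j]$. If $\xi=0$ and $3\le k\le6$, the scan starts with $7-k$ zero bits. If $\xi=0$ and $k=1$, it starts with six zero bits with probability $5/12$. Summing over the number $j$ of these that are marked,
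\[
v_k^0=pq^7\sum_{j=1}^\ell\binom{7-k}jq^{-j}\quad(3\le k\le6),\qquad
v_1^0\ge\frac5{12}\,pq^7\sum_{j=1}^\ell\binom6jq^{-j}.
\]
In $X$, the coefficient $e^\xi_{k-m+1}-\beta_k$ is $-1$ for $k=1$, at most $0$ for $k=2$, at most $1/6$ for $k=3$, and at most $1/4$ for $4\le k\le6$. Moreover,
\[
\frac16\binom4j+\frac14\left[\binom3j+\binom2j+\binom1j\right]\le\frac5{12}\binom6j\qquad(j\ge1).
\]
Indeed, for $j=1,2,3,4$ the left side is $\frac{13}6,2,\frac{11}{12},\frac16$, the right side is at least $\frac52$, and for larger $j$ the left side vanishes. So the terms $v_k^\xi$ contribute at most $0$ to $X$.

The numbers $u_k^\xi$ are nonincreasing for $k\ge2$, so their contribution is largest when $m=1$. Therefore
\[
X(h)\le\frac{pq}{24}\Bigl(2q^2+3q^3+14q^6+6q^7-(5+2q+5q^2)(1+q^4)\Bigr)\le\frac{pq}{24}\,(8q^6-5).
\]
The last step uses $2q^2+3q^3\le5q^2$, $6q^7\le6q^6$ and $(5+2q+5q^2)q^4\ge12q^6$.

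\textbf{Conclusion.} If $q>0.9$, then $X\le p/8$, and~\eqref{eq:F} gives $F\le11p/6+1/8$. The value of the game is then below $0.33$. If $q\le0.9$, then $X\le0$ and the value is at most $F$. As a function of $q$, we have $F''\le-1$, $F(0.65)<0.374121$ and $|F'(0.65)|<0.002$. Hence $F\le0.374121+0.002^2/2<0.37413$, and Lemma~\ref{lem:reduction} finishes the proof.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Theorem~\ref{thm:main}.

\section{Matroid Secretary Problems}

Let $M$ be a known matroid on $E$ with distinct positive weights; see~\cite{Oxley} for basic notions. Write $\OPT(F)$ for the maximum-weight base of $M|F$, $\OPT$ for $\OPT(E)$, and $E_{>x}$ for the set of elements heavier than $x$. Recall that $x\in F$ belongs to $\OPT(F)$ if and only if $x\notin\spa(F\cap E_{>x})$.

A \emph{cocircuit} is the complement of a hyperplane. If $y\in D$ and $y\notin\spa(E\setminus D)$, then some cocircuit contains $y$ and is contained in $D$.

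\subsection{Ordinal queries in matroid secretary problems}

Queries may be asked after any decision. Let $F$ be the set seen so far, and let $\OPT(F)=\{z^1,\dots,z^m\}$ be listed by decreasing weight. As in~\cite{SV}, a \emph{simple query} returns the unseen elements $x$ with $x\in\OPT(F+x)$. A \emph{complete query} returns the partition of the unseen elements into \emph{buckets} $A_0,\dots,A_m$, where $A_j$ consists of those lighter than exactly $j$ elements of $\OPT(F)$. In particular, a complete query reveals $E_{>z}$ for each $z\in\OPT(F)$.

For $y\in\OPT$, let $H_y:=\spa(\OPT-y)$ and $C_y:=E\setminus H_y$. List $C_y$ by decreasing weight as $c_1(y),c_2(y),\dots$ We omit $y$ when it is clear.

\begin{lemma}\label{lem:cocircuit}
Let $y\in\OPT$.
\begin{enumerate}
\item[(a)] We have $c_1=y$. For $i\ge2$, $c_i\notin\OPT$, and $y$ is spanned by $(\OPT\cap E_{>c_i})-y+c_i$.
\item[(b)] If $c_i\in F$ and $c_1,\dots,c_{i-1}\notin F$, then $c_i\in\OPT(F)$.
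\end{enumerate}
\end{lemma}

\begin{proof}
An element $c\in C_y-y$ is not in $\OPT$, so it is spanned by $\OPT\cap E_{>c}$. It is not spanned by this set without $y$. Hence $y$ is heavier than $c$, and the exchange property gives (a). In (b), the elements of $F$ heavier than $c_i$ lie in the flat $H_y$, which does not contain $c_i$.
\end{proof}

\subsection{Random Order with One Complete Query}

We use the following theorem as a black box.

\begin{theorem}[\cite{Huang,Merged}]\label{thm:box}
There is an ordinal algorithm without queries that, given the number of elements of a matroid and independence access to it, selects each element of the maximum-weight base with probability at least $1/e$ in random order.
\end{theorem}

Algorithm~\ref{alg:ro} splits the unseen elements into one minor per bucket. It handles cocircuits of size at most two directly and passes the rest to the black box. Small cocircuits were used in secretary algorithms by Soto~\cite{Soto}.

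\begin{algorithm}[H]
\DontPrintSemicolon
$p\gets0.23$; reject the first $\Bin(n,p)$ arrivals and call them $S$\;
let $\OPT(S)=\{z^1,\dots,z^m\}$, and query to obtain $A_0,\dots,A_m$\;
\For{$j=0,\dots,m$}{
$N_j\gets\bigl(M/(A_0\cup\dots\cup A_{j-1}\cup\{z^1,\dots,z^j\})\bigr)|A_j$ and $R_j\gets A_j$\;
\While{$N_j|R_j$ has a cocircuit $D$ with $|D|\le2$}{
reserve a uniformly random element of $D$, and set $R_j\gets R_j\setminus D$\;}
}
accept the reserved elements when they arrive\;
for each $j$, run the algorithm of Theorem~\ref{thm:box} on $N_j|R_j$ as its elements arrive\;
\caption{Bucket and Peel Algorithm}\label{alg:ro}
\end{algorithm}

\begin{theorem}\label{thm:ro}
Algorithm~\ref{alg:ro} is $0.4132$-probability-competitive for every matroid in the Random Order model with One Complete Query.
\end{theorem}

\begin{proof}
\textbf{Independence.} Start from the set accepted in $R_j$, and add the reserved elements of $A_j$ in reverse order of removal. Each lies in a cocircuit that avoids the elements added before it, so the result is independent in $N_j$. Since all earlier buckets are contracted in $N_j$, the union over $j$ is independent in $M$.

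\textbf{Guarantee.} Fix $y\in\OPT$ and a sample with $y\notin S$, and let $y\in A_j$. The elements contracted in $N_j$ are heavier than $y$. This has two consequences.

First, if $y$ remains in $R_j$, it belongs to the maximum-weight base of $N_j|R_j$. The order of $R_j$ is uniform given $S$, so $y$ is then accepted with probability at least $1/e$. If $y$ is removed, it is accepted with probability at least $1/2$.

Second, the contracted elements lie in $H_y$, so $A_j\setminus C_y$ does not span $y$ in $N_j$. Hence, in every restriction of $N_j$ that contains it, $y$ lies in a cocircuit contained in $C_y\cap A_j$. If $|C_y\cap A_j|\le2$, then $y$ must be removed. If $C_y\cap A_j=\{y\}$, then $y$ is a coloop, so it is removed alone and accepted.

By Lemma~\ref{lem:cocircuit}(b), the heaviest sampled element of $C_y$ is a bucket boundary. So $|C_y\cap A_j|=1$ if $c_2$ is sampled or does not exist. Likewise, $|C_y\cap A_j|\le2$ if $c_3$ is sampled or does not exist. Elements are sampled independently, and so $y$ is accepted with probability at least
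\[
pq+\frac{pq^2}2+\frac{q^3}e=0.41323\ldots\qedhere
\]
\end{proof}

\subsection{Sample-Based Offline Adversarial Order with Unlimited Complete Queries}

The algorithm below queries after the sample and after every decision. An arriving element $x$ is \emph{certified} if $x\notin\spa(P-x)$, where $P$ consists of the seen elements heavier than $x$, the bucket of $x$, and all heavier buckets. This is the test used in~\cite{SV} for random order. Since $E_{>x}\subseteq P$, a certified element belongs to $\OPT$.

If $y\in\OPT$ arrives after $c_2(y)$ has been seen, then $y$ is certified. Indeed, $c_2(y)$ is then a bucket boundary by Lemma~\ref{lem:cocircuit}(b), so $P-y\subseteq H_y$. The same holds if $C_y=\{y\}$.

An adversary can present $y$ before $c_2(y)$, so we also accept some uncertified elements. Let $Z:=\OPT(S)$. With probability $p$, add to $Z$ a dummy $z_0$ of weight $0$, with the convention that a set containing $z_0$ spans everything. When $|C_y|=2$, put $c_3(y):=z_0$, and say that $c_3(y)$ is sampled if the dummy was added.

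A \emph{trigger} is a triple $(x,x',z)$, with $z\in Z$ and distinct $x,x'\in E_{>z}$, such that
\[
x\in\spa(X+z)\setminus\spa(X),\qquad\text{where }X:=E_{>z}-x-x'.
\]
All triggers are known after the first query.

\begin{lemma}\label{lem:trigger}
\begin{enumerate}
\item[(i)] Let $y\in\OPT$. If $y$ and $c_2$ are unsampled and $c_3$ is sampled, then $(y,c_2,c_3)$ is a trigger.
\item[(ii)] If $(x,x',z)$ is a trigger and $x\notin\OPT$, then $x'\in\OPT$, $x=c_2(x')$ and $z=c_3(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:cocircuit}(b), $c_3\in Z$. Here $X\subseteq H_y$, so $y\notin\spa(X)$. Lemma~\ref{lem:cocircuit}(a), or the convention on $z_0$, gives $y\in\spa(X+c_3)$.

(ii) The element $x$ is spanned by $E_{>x}\subseteq X+x'$ but not by $X$. So $x'$ is heavier than $x$, $x'\notin\spa(X)$, and $x'\in\spa(X+x)$. As $E_{>x'}\subseteq X$, we get $x'\in\OPT$.

If $X$ contained an element of $C_{x'}$, Lemma~\ref{lem:cocircuit}(a) would give $x'\in\spa(X)$. Hence $X\subseteq H_{x'}$, and then $x\notin H_{x'}$. Thus $C_{x'}\cap E_{>z}=\{x',x\}$, so $x=c_2(x')$. If $z=z_0$, this says that $|C_{x'}|=2$. Otherwise $x\in\spa(X+z)$ forces $z\notin H_{x'}$. In both cases $z=c_3(x')$.
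\end{proof}

\begin{algorithm}[H]
\DontPrintSemicolon
$p\gets1-1/\sqrt3$; reject a sample $S$ of size $\Bin(n,p)$; query and form $Z$\;
$K\gets\emptyset$\;
\For{each arriving element $x$}{
\lIf{$x\in K$}{reject $x$ and query}
\lElseIf{$x$ is certified}{accept $x$ and query}
\uElseIf{there is a trigger $(x,x',z)$ with $x'$ unseen}{
accept $x$ and query\;
\lIf{$x\notin\OPT$}{$K\gets K+x'$}}
\lElse{reject $x$ and query}
}
\caption{Certify or Exchange Algorithm}\label{alg:off}
\end{algorithm}

The test $x\notin\OPT$ can be carried out. If $x$ is not in the optimum of the seen elements, then $x\notin\OPT$. Otherwise the new query reveals $E_{>x}$.

\begin{theorem}\label{thm:off}
Algorithm~\ref{alg:off} is $\frac2{3\sqrt3}$-probability-competitive for every matroid in the Sample-Based Offline Adversarial Order model with Unlimited Complete Queries.
\end{theorem}

\begin{proof}
\textbf{Independence.} By Lemma~\ref{lem:trigger}(ii), $K\subseteq\OPT$, and the accepted elements outside $\OPT$ are the distinct elements $c_2(y)$ with $y\in K$. No element of $K$ is accepted. Start from $\OPT\setminus K$ and add the elements $c_2(y)$, $y\in K$, by decreasing weight. When $c_2(y)$ is added, all elements already present lie in $H_y$, and $c_2(y)$ does not. So the accepted set is contained in an independent set.

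\textbf{Guarantee.} Fix $y\in\OPT$. If $C_y=\{y\}$, then $y$ is accepted whenever it is unsampled, which has probability $q$. Otherwise, by Lemma~\ref{lem:trigger}(ii), $y$ can enter $K$ only when $c_2$ arrives, and only if $c_3$ is sampled. The relative order of $y$ and $c_2$ in $\psi$ does not depend on the sample, so there are two cases.

If $y$ precedes $c_2$, then $y\notin K$ when it arrives. It is certified if $c_2$ is sampled, and it has a trigger if $c_2$ is unsampled and $c_3$ is sampled. So it is accepted with probability at least $q(1-q^2)=2/(3\sqrt3)$.

If $c_2$ precedes $y$, then $y$ is certified on arrival. It is outside $K$ if $c_2$ is sampled or $c_3$ is unsampled. So it is accepted with probability at least $q(p+q^2)>0.43$.
\end{proof}

\begin{remark}
One complete query cannot give this ratio. In rank one, such a query returns the set of unseen elements above the best seen element. If names are assigned at random, this set can be simulated from its size, so Theorem~\ref{thm:upper} applies, and $0.37413<2/(3\sqrt3)$.
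\end{remark}

\subsection{Random Order with Unlimited Simple Queries}

In random order, unlimited complete queries give the optimal ratio $1/2$ on every matroid~\cite{SV}. In rank one, the two kinds of query coincide. They already differ in power in rank two.

\begin{theorem}\label{thm:simple}
On the graphic matroid of a triangle with doubled edges, no ordinal algorithm with unlimited simple queries has probability-competitive ratio above $119/240$ in random order.
\end{theorem}

\begin{proof}
The matroid has three parallel pairs. Rank the pairs uniformly at random, keep the two members of each pair adjacent in weight, and order each pair by a fair coin. Then $\OPT$ consists of the heavier members of the two heaviest pairs. Fix a deterministic algorithm, and call the number of accepted elements of $\OPT$ its \emph{gain}.

Until the algorithm has decided on the first member of a pair, its view does not depend on the coin of that pair. So, given the ranking, the arrival order and the history up to that point, it accepts the heavier member with probability at most $1/2$. In particular, the expected gain is at most $1$ for every arrival order.

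With probability $1/5$, the first two arrivals form a pair $Q$. Fix such an order. Up to the second decision, every simple query returns all four other elements, so these two decisions do not depend on the ranking. Let $a\le1/2$ be the probability that the heavier member of $Q$ is accepted. If $Q$ is not the lightest pair, the expected gain is at most $a+1/2$.

Suppose that $Q$ is the lightest pair and that a member of $Q$ was accepted. Only one more element can be accepted. Accepting the third arrival gains $1/2$ in expectation. If it is rejected, then with probability $1/2$ it was the heavier member of its pair, and at most $1/2$ can still be gained. So the expected gain is at most $3/4$ in either case. Hence, when $Q$ is lightest, the expected gain is at most $1-a/4$.

For the fixed order, the expected gain is therefore at most
\[
\frac23\Bigl(a+\frac12\Bigr)+\frac13\Bigl(1-\frac a4\Bigr)\le\frac{23}{24}.
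\]
Overall it is at most $1-\frac15\cdot\frac1{24}=\frac{119}{120}$. Since $|\OPT|=2$, Yao's principle gives the result.
\end{proof}

\end{document}
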